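\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\TW}{\mathrm{TW}_{\mathrm{GUE}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\OP}{O_{\bP}}

\title{A Short Proof of GUE Fluctuations Near the Axis\\ in One-Sided Ballistic Deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groisman, Ram\'irez, Saglietti and Zaninovich proved that the height of one-sided ballistic deposition has GUE fluctuations close to the time axis. We give a short proof of their theorem, with the same range of parameters, initial conditions and error term. We shift the Poisson clock of each column by a deterministic amount proportional to its index. This leaves the law of the clocks unchanged and traps the height, for all the initial conditions at once, between two ordinary last passage times with the same asymptotics.
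\end{abstract}

\section{Introduction and main result}

In ballistic deposition, blocks rain down on the sites of a lattice and freeze as soon as they touch the existing aggregate, whether from above or from the side. The model goes back to Vold's work on sedimentation \cite{Vold}. Over a one-dimensional substrate it is expected to lie in the KPZ universality class, with height fluctuations of order $t^{1/3}$ at time $t$ and Tracy--Widom limit laws.

The rigorous results are still far from this prediction. Sepp\"al\"ainen \cite{Sepp} proved a law of large numbers, Penrose \cite{Penrose} bounded the variance of the height from below by a multiple of $\log t$, and Sudijono \cite{Sudijono} recently bounded it from above by a multiple of $t$. More is known for asymmetric variants. Majumdar and Nechaev \cite{MN} found the Tracy--Widom law in an anisotropic model that maps to the longest increasing subsequence problem. Groisman, Ram\'irez, Saglietti and Zaninovich \cite{GRSZ} established it near the time axis for the \emph{one-sided} model, in which a block feels only its own column and the adjacent one on the left. The purpose of this note is to simplify the proof of this last result.

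The model is defined as follows. Let $\N=\{1,2,\dots\}$ and let $Q=(Q^{(r)})_{r\in\N}$ be independent Poisson processes of rate $1$. The jump times of $Q^{(r)}$ are the \emph{marks} of column $r$. Given $G:\N\to[-\infty,\infty)$, put $h_G(t,1):=G(1)+Q^{(1)}_t$. For $k\ge2$, the height $h_G(\cdot,k)$ starts from $G(k)$, is right-continuous, and changes only at the marks $t$ of column $k$, where
\begin{equation}\label{eq:rule}
h_G(t,k)=1+\max\{h_G(t^-,k-1),\,h_G(t^-,k)\}.
\end{equation}
Let $\cI$ be the set of initial conditions with $G(1)=0$ and $G\le0$. Its largest element is the \emph{flat} condition $F\equiv0$, and its smallest is the \emph{seed} $S$, which equals $-\infty$ outside column $1$. All the processes $h_G$ are driven by the same $Q$. Thus $h_S\le h_G\le h_F$, and the supremum in (iii) below is attained at $S$ or $F$.

We write $\lambda_k^{\max}$ for the top eigenvalue of a $k\times k$ GUE matrix $M$, normalized to have density proportional to $\exp(-\frac12\operatorname{tr}M^2)$, and $\TW$ for the GUE Tracy--Widom law.

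\begin{theorem}[{\cite[Theorem 1.1]{GRSZ}}]\label{thm:main}
Given $\alpha:\R_{\ge0}\to\N$, set
\[
R_G(t):=h_G(t,\alpha(t))-t-2\sqrt{t\alpha(t)}
\qquad\text{and}\qquad
\sigma(t):=t^{1/2}\alpha(t)^{-1/6}.
\]
The following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] If $\alpha(t)\to\infty$ and $\alpha(t)=o\big(t^{3/7}(\log t)^{-6/7}\big)$, then, for every $G\in\cI$,
\[
\frac{R_G(t)}{\sigma(t)}\overset{d}{\longrightarrow}\TW.
\]
\item[(ii)] If $\alpha(t)\to k\in\N$, then, for every $G\in\cI$,
\[
\frac{h_G(t,\alpha(t))-t}{\sqrt t}\overset{d}{\longrightarrow}\lambda_k^{\max}.
\]
\item[(iii)] If $\alpha(t)\log t\le t$ for all large $t$, then
\[
\frac{\sup_{G\in\cI}|R_G(t)|}{\beta(t)}\overset{\bP}{\longrightarrow}0
\]
for every $\beta:\R_{\ge0}\to\R_{\ge0}$ with $\max\{\alpha(t)\log t,\sigma(t)\}=o(\beta(t))$. In particular, one may take $\beta(t)=\sqrt t$ when $\alpha(t)\to\infty$ and $\alpha(t)=o(\sqrt t/\log t)$.
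\end{enumerate}
\end{theorem}

As in \cite{GRSZ}, we go from deposition to Poisson last passage percolation (LPP), and from there to Brownian LPP. The second step is the strong approximation argument of Glynn and Whitt \cite{GW} and Bodineau and Martin \cite{BM} (see also \cite{BS,BH}). We include its short proof and claim no novelty for it.

The simplification is in the first step, which takes up most of the original proof. There, the height is rewritten by time reversal as a constrained last passage time. Two path modifications then compare the seed with the flat condition, and the flat condition with unconstrained LPP. The marks lost in these modifications are controlled by a large deviation bound for last passage times, which for the second one is applied over a family of random rectangles (see Lemmas 2.6 and 4.2 and Propositions 2.3 and 2.4 in \cite{GRSZ}). We replace these four results by one comparison. The lower bound in it uses LPP in a \emph{shifted} copy of $Q$. No mark is then lost, and we need only know that the clocks have no long gaps.

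The shift is a continuous form of the familiar bijection $(v_r)\mapsto(v_r+r)$ between weakly and strictly increasing sequences. The closest use of this idea in LPP that we know of is by Basdevant and Gerin \cite{BG}, who handle a minimal spacing constraint in Hammersley's problem by a random dilation of the plane.

The paper \cite{GRSZ} also contains a coupling with exponential tail bounds, moderate deviation estimates and results on transversal fluctuations. We neither use nor reprove these.

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:outline} states the classical results we rely on and the steps of the argument. Section~\ref{sec:prelim} proves a deterministic lemma, and Section~\ref{sec:proof} completes the proof.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

For $t\ge0$ and $k\in\N$, a \emph{path} is an element of
\[
\cV(t,k):=\{v=(v_0,\dots,v_k):0=v_0\le v_1\le\dots\le v_k=t\}.
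\]
We think of $v$ as spending the time interval $(v_{r-1},v_r]$ in column $r$. For a sequence $f=(f^{(r)})_{r\in\N}$ of functions on $\R_{\ge0}$, write $f^{(r)}(a,b]:=f^{(r)}_b-f^{(r)}_a$, and define the weight of a path and the last passage time by
\[
H(v,f):=\sum_{r=1}^k f^{(r)}(v_{r-1},v_r],
\qquad
L_f(t,k):=\sup_{v\in\cV(t,k)}H(v,f).
\]
Let $B=(B^{(r)})_{r\in\N}$ denote independent standard Brownian motions. We quote three classical results, all of which are also used in \cite{GRSZ}.

\begin{theorem}\label{thm:classical}\leavevmode
\begin{enumerate}
\item[(A)] \textup{(Baryshnikov \cite{Bar}; Gravner, Tracy and Widom \cite{GTW})} For all $t\ge0$ and $k\in\N$, the variable $L_B(t,k)$ has the law of $\sqrt t\,\lambda_k^{\max}$.
\item[(B)] \textup{(Tracy and Widom \cite{TW})} As $k\to\infty$, $k^{1/6}(\lambda_k^{\max}-2\sqrt k)\overset{d}{\longrightarrow}\TW$.
\item[(C)] \textup{(Koml\'os, Major and Tusn\'ady \cite{KMT})} There are constants $C_0,K,\theta>0$ such that, for each $N\in\N$, a random walk $(P_n)$ with Poisson steps of mean $1$ and a random walk $(W_n)$ with standard normal steps, both started at $0$, can be coupled so that
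\[
\bP\Big(\max_{n\le N}|P_n-n-W_n|>C_0\log N+x\Big)\le K\rme^{-\theta x}
\qquad\text{for all }x>0.
\]
\end{enumerate}
\end{theorem}

The main step is the following two-sided bound.

\begin{proposition}\label{prop:sandwich}
Let $t\ge2$ and $k\in\N$, and define
\[
\ell:=2\log t,\qquad t':=\max\{t-k\ell,0\},\qquad \tQ^{(r)}_s:=Q^{(r)}(r\ell,\,r\ell+s].
\]
With probability at least $1-5k/t$,
\begin{equation}\label{eq:sandwich}
L_{\tQ}(t',k)\le h_G(t,k)\le L_Q(t,k)\qquad\text{for all }G\in\cI.
\end{equation}
\end{proposition}

Since the shifts $r\ell$ are deterministic, $\tQ$ has the same law as $Q$. In law, the two ends of \eqref{eq:sandwich} are therefore the same last passage process, evaluated at times that differ by at most $2k\log t$. Their asymptotics follow from (A), (B) and the next estimate.

\begin{proposition}\label{prop:brownian}
There is a constant $C$ such that, for all $t\ge2$, $u\in[0,t]$ and $k\in\N$, some coupling of $Q$ and $B$ satisfies
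\[
\E\,|L_Q(u,k)-u-L_B(u,k)|\le Ck\log t.
\]
\end{proposition}

The deposition rule enters only through the following lemma. Call a path $v\in\cV(t,k)$ \emph{admissible} if it collects a mark in every column, that is, if $Q^{(r)}(v_{r-1},v_r]\ge1$ for $r=1,\dots,k$.

\begin{lemma}\label{lem:det}
For all $G\in\cI$, $t\ge0$ and $k\in\N$:
\begin{enumerate}
\item[(a)] $h_G(t,k)\le L_Q(t,k)$;
\item[(b)] $h_G(t,k)\ge H(v,Q)$ for every admissible $v\in\cV(t,k)$.
\end{enumerate}
\end{lemma}

\section{Preliminaries: proof of Lemma~\ref{lem:det}}\label{sec:prelim}

(a) Appending an empty interval to a path gives $L_Q(s,r-1)\le L_Q(s,r)$. Prolonging its last interval gives $L_Q(a,r)+Q^{(r)}(a,b]\le L_Q(b,r)$ for $a\le b$. Hence $L_Q$ is nondecreasing in time and, at a mark $s$ of a column $r\ge2$,
\begin{equation}\label{eq:super}
L_Q(s,r)\ge1+\max\{L_Q(s^-,r-1),\,L_Q(s^-,r)\}.
\end{equation}
The inequality $h_G\le L_Q$ holds at time $0$ because $G\le0$, and at all times in column $1$ because $G(1)=0$. Columns $2,\dots,k$ have finitely many marks in $[0,t]$. In these columns the inequality persists between marks, where $h_G$ is constant, and it survives each mark by \eqref{eq:rule} and \eqref{eq:super}.

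(b) By \eqref{eq:rule}, heights are nondecreasing in time. Suppose that $(a,b]$ contains a mark of column $r\ge2$. The first such mark lifts the column to height at least $h_G(a,r-1)+1$, and each later one adds at least $1$. Therefore
\[
h_G(b,r)\ge h_G(a,r-1)+Q^{(r)}(a,b].
\]
Start from $h_G(v_1,1)=Q^{(1)}(0,v_1]$ and apply this with $(a,b]=(v_{r-1},v_r]$ for $r=2,\dots,k$.\qed

\section{Longitudinal fluctuations: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of Proposition~\ref{prop:sandwich}}

The upper bound is Lemma~\ref{lem:det}(a). For the lower bound, suppose first that $k\ell\le t$, and note that $\ell>1$. Let $A$ be the event that each of the first $k$ columns has a mark in $(j,j+\ell-1]$ for every integer $j\in[0,t]$. Then
\[
\bP(A^c)\le k(t+1)\rme^{1-\ell}=\frac{\rme\,k(t+1)}{t^2}\le\frac{5k}{t}.
\]
On $A$, each of these columns has a mark in every interval $(a,a+\ell]\subseteq(0,t]$, as one sees by taking $j=\lceil a\rceil$.

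Given $v\in\cV(t',k)$, define
\[
w_r:=v_r+r\ell,\qquad r=0,\dots,k
\]
(see Figure~\ref{fig:shift}). Then $w\in\cV(t,k)$ and $w_r-w_{r-1}\ge\ell$, so $w$ is admissible on $A$. Moreover, $(w_{r-1},w_r]$ contains $(v_{r-1}+r\ell,v_r+r\ell]$. By Lemma~\ref{lem:det}(b), on $A$ we have, for all $G\in\cI$,
\[
h_G(t,k)\ge H(w,Q)\ge\sum_{r=1}^kQ^{(r)}(v_{r-1}+r\ell,\,v_r+r\ell]=H(v,\tQ).
\]
Taking the supremum over $v$ gives the lower bound.

If $k\ell>t$, then $L_{\tQ}(t',k)=0$, so it suffices to find one admissible path. Let $\tau_0:=0$ and let $\tau_r$ be the first mark of column $r$ after $\tau_{r-1}$. Since $\E\tau_k=k$, Markov's inequality gives $\tau_k\le t$ with probability at least $1-k/t$. In that case $(\tau_0,\dots,\tau_{k-1},t)$ is admissible.\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=0.75cm]
\foreach \r in {1,2,3}{
  \fill[gray!25] (0,\r-0.2) rectangle (3,\r+0.2);
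  \draw[gray] (0,\r)--(3,\r);
  \node[left] at (0,\r) {$\tQ^{(\r)}$};}
\draw[very thick,blue] (0,1)--(1.4,1)--(1.4,3)--(3,3);
\foreach \x/\y in {0.3/1,0.8/1,1.2/1,2.4/1,0.8/2,2.0/2,0.7/3,1.8/3,2.3/3,2.8/3}
  {\fill (\x,\y) circle (2pt);}
\node at (0,0.4) {$0$}; \node at (3,0.4) {$t'$};
\node[blue,right] at (1.4,2.5) {$v$};
\begin{scope}[xshift=5cm]
\foreach \r in {1,2,3}{
  \fill[gray!25] (1.4*\r,\r-0.2) rectangle (1.4*\r+3,\r+0.2);
  \draw[gray] (0,\r)--(7.2,\r);
  \node[left] at (0,\r) {$Q^{(\r)}$};}
\draw[very thick,blue] (0,1)--(2.8,1)--(2.8,2)--(4.2,2)--(4.2,3)--(7.2,3);
\foreach \x/\y in {0.7/1,1.7/1,2.2/1,2.6/1,3.8/1,5.0/1,6.2/1,1.0/2,2.3/2,3.6/2,4.8/2,6.1/2,1.2/3,2.5/3,3.7/3,4.9/3,6.0/3,6.5/3,7.0/3}
  {\fill (\x,\y) circle (2pt);}
\node at (0,0.4) {$0$}; \node at (1.4,0.4) {$\ell$}; \node at (7.2,0.4) {$t$};
\node[blue,right] at (4.2,2.5) {$w$};
\end{scope}
\end{tikzpicture}
\caption{\textbf{The shift for $k=3$.} Time runs horizontally, and the shaded window of column $r$ is moved by $r\ell$. The path $v$ skips column $2$. The path $w$ keeps every mark of $v$ and spends an extra time $\ell$ in each column.}\label{fig:shift}
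\end{figure}

\subsection{Proof of Proposition~\ref{prop:brownian}}

Let $N:=\lceil t\rceil$. Independently for each $r$, couple $Q^{(r)}$ and $B^{(r)}$ at the times $0,\dots,N$ as in (C), and sample the rest of each process from its conditional law. Put $Z^{(r)}_s:=Q^{(r)}_s-s-B^{(r)}_s$. Integrating the bound in (C) gives $\E\max_{n\le N}|Z^{(r)}_n|\le C_0\log N+K/\theta$.

To pass to real times, let $X_s$ be either $Q^{(r)}_s-s$ or $B^{(r)}_s$. The oscillations $\omega_n:=\sup_{0\le s\le1}|X_{n+s}-X_n|$ are identically distributed and $\E\rme^{\omega_0}<\infty$. By Jensen's inequality, $\E\max_{0\le n<N}\omega_n\le\log(N\,\E\rme^{\omega_0})$. Hence $\E\sup_{s\le t}|Z^{(r)}_s|\le C_1\log t$ for an absolute constant $C_1$.

Every $v\in\cV(u,k)$ satisfies $H(v,Q)-u-H(v,B)=H(v,Z)$, and so
\[
|L_Q(u,k)-u-L_B(u,k)|\le2\sum_{r=1}^k\sup_{s\le t}|Z^{(r)}_s|.
\]
Taking expectations proves the claim with $C=2C_1$.\qed

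\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

Write $k=\alpha(t)$. In all three cases $k/t\to0$, so \eqref{eq:sandwich} holds with probability tending to $1$. We use $\OP(a_t)$ for a random variable whose ratio to $a_t$ is tight as $t\to\infty$.

Let $u$ be either $t$ or $t'$. By Proposition~\ref{prop:brownian} and (A), on a suitable probability space,
\[
L_Q(u,k)=u+\sqrt u\,\Lambda+\OP(k\log t),
\]
where $\Lambda$ has the law of $\lambda_k^{\max}$. (When $u=0$, any such $\Lambda$ will do.) Put $\zeta:=k^{1/6}(\Lambda-2\sqrt k)$. A convergent sequence of laws is tight, so (B) gives $\zeta=\OP(1)$ whether or not $k\to\infty$. In particular $\Lambda=\OP(\sqrt k)=\OP(\sqrt t)$. Replacing $u$ by $t$ in $u+\sqrt u\,\Lambda$ thus changes it by at most
\[
(t-u)\big(1+|\Lambda|/\sqrt t\,\big)=\OP(k\log t).
\]
Since $\tQ$ has the law of $Q$, each of the two bounds in \eqref{eq:sandwich} is distributed as a variable of the form
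\begin{equation}\label{eq:final}
t+\sqrt t\,\Lambda+\OP(k\log t)=t+2\sqrt{tk}+\sigma(t)\,\zeta+\OP(k\log t).
\end{equation}

(i) The growth condition on $\alpha$ says exactly that $k\log t=o(\sigma(t))$. By \eqref{eq:final} and (B), both bounds converge in law to $\TW$ once we subtract $t+2\sqrt{tk}$ and divide by $\sigma(t)$. The same then holds for $h_G(t,k)$, because Proposition~\ref{prop:sandwich} gives, for all $x\in\R$,
\begin{equation}\label{eq:squeeze}
\bP\big(L_Q(t,k)\le x\big)-\frac{5k}{t}\le\bP\big(h_G(t,k)\le x\big)\le\bP\big(L_{\tQ}(t',k)\le x\big)+\frac{5k}{t}.
\end{equation}

(ii) Here $k$ is eventually constant, so $k\log t=o(\sqrt t)$. By \eqref{eq:final}, both bounds converge in law to $\lambda_k^{\max}$ once we subtract $t$ and divide by $\sqrt t$. We conclude again by \eqref{eq:squeeze}.

(iii) Whenever \eqref{eq:sandwich} holds,
\[
\sup_{G\in\cI}|R_G(t)|\le\big|L_{\tQ}(t',k)-t-2\sqrt{tk}\big|+\big|L_Q(t,k)-t-2\sqrt{tk}\big|.
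\]
By \eqref{eq:final}, the right-hand side is $\OP(\sigma(t)+k\log t)$, so its ratio to $\beta(t)$ tends to $0$ in probability. Finally, if $k\to\infty$ and $k=o(\sqrt t/\log t)$, then $\sigma(t)$ and $k\log t$ are both $o(\sqrt t)$, so $\beta(t)=\sqrt t$ is allowed.\qed

\begin{thebibliography}{99}

\bibitem{BS} J.~Baik and T.~M. Suidan. A GUE central limit theorem and universality of directed first and last passage site percolation. \emph{Int. Math. Res. Not.}, 2005(6):325--337, 2005.

\bibitem{Bar} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields}, 119:256--274, 2001.

\bibitem{BG} A.-L. Basdevant and L.~Gerin. Longest increasing paths with gaps. arXiv:1805.09136, 2018.

\bibitem{BM} T.~Bodineau and J.~Martin. A universality property for last-passage percolation paths close to the axis. \emph{Electron. Comm. Probab.}, 10:105--112, 2005.

\bibitem{BH} J.-C. Breton and C.~Houdr\'e. Asymptotics for random Young diagrams when the word length and alphabet size simultaneously grow to infinity. \emph{Bernoulli}, 16:471--492, 2010.

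\bibitem{GW} P.~W. Glynn and W.~Whitt. Departures from many queues in series. \emph{Ann. Appl. Probab.}, 1:546--572, 1991.

\bibitem{GTW} J.~Gravner, C.~A. Tracy and H.~Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models. \emph{J. Stat. Phys.}, 102:1085--1132, 2001.

\bibitem{GRSZ} P.~Groisman, A.~F. Ram\'irez, S.~Saglietti and S.~Zaninovich. GUE fluctuations near the axis in one-sided ballistic deposition. arXiv:2504.15837, 2025.

\bibitem{KMT} J.~Koml\'os, P.~Major and G.~Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I and II. \emph{Z. Wahrsch. Verw. Gebiete}, 32:111--131, 1975, and 34:33--58, 1976.

\bibitem{MN} S.~N. Majumdar and S.~Nechaev. Anisotropic ballistic deposition model with links to the Ulam problem and the Tracy--Widom distribution. \emph{Phys. Rev. E}, 69:011103, 2004.

\bibitem{Penrose} M.~D. Penrose. Growth and roughness of the interface for ballistic deposition. \emph{J. Stat. Phys.}, 131:247--268, 2008.

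\bibitem{Sepp} T.~Sepp\"al\"ainen. Strong law of large numbers for the interface in ballistic deposition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 36:691--736, 2000.

\bibitem{Sudijono} T.~Sudijono. A linear variance bound for ballistic deposition. arXiv:2609.24056, 2026.

\bibitem{TW} C.~A. Tracy and H.~Widom. Level-spacing distributions and the Airy kernel. \emph{Comm. Math. Phys.}, 159:151--174, 1994.

\bibitem{Vold} M.~J. Vold. A numerical approach to the problem of sediment volume. \emph{J. Colloid Sci.}, 14:168--174, 1959.

\end{thebibliography}
\end{document}
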